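\documentclass[preprint,3p,times]{elsarticle}

\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\DQ}{\mathsf{DQ}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\QSet}{\mathsf{Q}\text{-}\mathbf{Set}}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\sqleq}{\sqsubseteq}
\newcommand{\ka}{\kappa}
\newcommand{\eq}[2]{[\![#1=#2]\!]}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}
\title{$\mathsf{Q}\text{-}\mathbf{Set}$ is not generally cartesian closed, regular or balanced}
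\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all unital involutive quantales $\mathsf{Q}$ for which the category of $\mathsf{Q}$-sets is cartesian closed. We also prove that this category is regular exactly when it is locally cartesian closed, and that it is a topos as soon as it has a subobject classifier, or is merely balanced. For a commutative integral quantale with the identity involution, each of these properties holds if, and only if, $\mathsf{Q}$ is a frame.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Sets valued in a frame $\Omega$ form a topos \cite{FS}, and Walters \cite{Wa} described them as symmetric categories enriched in a quantaloid $\mathsf{D}\Omega$. H\"ohle and Kubiak \cite{HK} carried this description over to involutive quantales. Every unital involutive quantale $\sQ$ thus has a category
\[\QSet\]
of symmetric $\DQ$-categories and left adjoint distributors.

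Confirming a conjecture of Pu--Zhang \cite{PZ}, Hu--Shen \cite{HuS} proved that for $\sQ$ commutative, unital and divisible, $\QSet$ is a topos (or just an adhesive category) only when $\sQ$ is a frame. This leaves open which of the topos axioms actually fail:

\begin{ques}
For which $\sQ$ is $\QSet$ cartesian closed, and for which $\sQ$ does it have a subobject classifier?
\end{ques}

To our knowledge, the closest result is that of Shen--Zhang \cite{SZ}: among continuous t-norms on $[0,1]$, only the minimum makes $\QSet$ cartesian closed. Stubbe--Yu \cite{SY}, building on \cite{CHS}, characterized the quantaloids whose enriched categories and \emph{functors} form a cartesian closed category; see also \cite{LL} for left continuous t-norms. Their criterion does not apply to $\QSet$, since it fails for $\mathsf{D}\Omega$ whenever $\Omega$ has more than two elements. Factorization systems and weak subobject classifiers in related categories are studied in \cite{GH}.

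We answer both parts of the question for every unital involutive quantale (Theorem \ref{main}):
\begin{itemize}
\item $\QSet$ is cartesian closed if, and only if, $\DQ$ satisfies the elementary conditions (C1)--(C4) of Definition \ref{conditions}.
\item $\QSet$ is regular if, and only if, it is locally cartesian closed. This happens exactly when it is cartesian closed and all endomorphisms of $\DQ$ are hermitian.
\item $\QSet$ is a topos as soon as it has a subobject classifier, or is balanced, or is Barr-exact.
\end{itemize}
These three classes of quantales are distinct (Examples \ref{ex-space} and \ref{ex-finite}), but they coincide for commutative quantales with the identity involution. In particular, if such a quantale is integral, then \emph{any one} of the properties above forces it to be a frame (Corollary \ref{commutative}). Hence the theorem of Hu--Shen remains true when divisibility is weakened to integrality and ``topos'' is weakened to either of its two characteristic axioms.

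\section{Involutive quantales and their diagonals}

Throughout, $(\sQ,\with,1,{}^\circ)$ is a unital \emph{involutive quantale}. That is, $\sQ$ is a complete lattice with a monoid structure that preserves joins in each variable, and $(-)^\circ$ preserves joins and satisfies $p^{\circ\circ}=p$ and $(p\with q)^\circ=q^\circ\with p^\circ$. We call $\sQ$ \emph{integral} if $1$ is its top element, and a \emph{frame} if $\with=\wedge$.

A \emph{quantaloid} is a category enriched in complete lattices and join-preserving maps. An \emph{involution} on it is a contravariant, join-preserving, involutive functor $(-)^\circ$ that fixes the objects. We write $vu$ for the composite of $u\colon p\to q$ and $v\colon q\to r$. An element or endomorphism $e$ is \emph{hermitian} if $e^\circ=e$.

\begin{prop} (See \cite{HK} and \cite[Section 4]{LSTZ}.)
There is an involutive quantaloid $\DQ$ given as follows:
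\begin{itemize}
\item its objects are the hermitian elements of $\sQ$;
\item $\DQ(p,q)=\{u\leq p\wedge q\mid u=a\with p=q\with b\text{ for some }a,b\in\sQ\}$;
\item the composite of $u=q\with b\in\DQ(p,q)$ and $v=a\with q\in\DQ(q,r)$ is $a\with u=v\with b$, and $1_p=p$;
\item joins and the involution are those of $\sQ$.
\end{itemize}
\end{prop}

Meets of arrows are always taken in the hom-lattices. In any quantaloid, let $\top_{pq}$ be the largest arrow $p\to q$; we omit the indices when they are clear. Put
\[\ka_{pq}:=\top_{qp}\top_{pq}\colon p\to p,\qquad r\sqleq p\iff\ka_{rp}=1_r.\]
For commutative divisible $\sQ$, this is the order $\sqleq$ of \cite{HuS}. Our arguments use only two properties of $\DQ$.

\begin{defn}
A small involutive quantaloid is \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item $1_p=\top_{pp}$ for every object $p$;
\item for every hermitian $e\colon p\to p$ there is an object $[e]$ with $\ka_{p[e]}=e$, such that $[e]\sqleq p$ if $e$ is idempotent.
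\end{enumerate}
We fix such objects, taking $[1_p]=p$.
\end{defn}

\begin{lem}
$\DQ$ is admissible.
\end{lem}

\begin{proof}
(A1) is clear. For (A2), let $[e]$ be the element $e$ itself. It is the largest arrow both in $\DQ(p,e)$ and in $\DQ(e,p)$. The composite of these arrows through $e$ is $e$. Their composite through $p$ is the element underlying the square of $e\colon p\to p$, so it is $1_e$ when $e$ is idempotent.
\end{proof}

From now on, $\CQ$ is an admissible quantaloid. By (A1), \emph{deleting an endomorphism from a composite can only increase it}; we use this constantly. Inserting $\ka_{rm}=1_r$ in the middle of $\ka_{pr}$ gives
\begin{equation}\label{kappa}
r\sqleq m\implies\ka_{pr}\leq\ka_{pm},
\end{equation}
so $\sqleq$ is transitive.

An arrow $u$ is a \emph{partial isometry} if $u\leq uu^\circ u$, or equivalently $u=uu^\circ u$. Joins of partial isometries are partial isometries, so there is a largest partial isometry $u_\flat$ below any arrow $u$. A hermitian endomorphism is a partial isometry exactly when it is idempotent.

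\begin{defn}\label{conditions}
We consider the following conditions on $\CQ$:
\begin{itemize}[leftmargin=3.2em]
\item[(C1)] In every hom-lattice, binary meets distribute over arbitrary joins.
\item[(C2)] $ue=u\wedge\top_{pq}e$ for all $e\colon p\to p$ and $u\colon p\to q$.
\item[(C3)] $vu=v(\ka_{qp}\vee\ka_{qr})u$ for all $u\colon p\to q$ and $v\colon q\to r$.
\item[(C4)] Each $1_p$ is the join of those $c\colon p\to p$ for which every arrow below $c\wedge c^\circ$ is hermitian.
\item[(H)] Every endomorphism is hermitian.
\item[(I)] Every hermitian endomorphism is idempotent.
\item[(P)] Every arrow is a partial isometry.
\end{itemize}
\end{defn}

Clearly (H) implies (C4). Taking $q=p$ in (C2) shows that endomorphisms compose by meet, so (C2) implies (I).

\begin{lem}\label{algebra}
Assume {\rm(I)}, and let $c,c_i$ be endomorphisms of $p$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item $cc^\circ=c^\circ c=c\wedge c^\circ\leq c^2$.
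\item If $c^2$ is hermitian, then so is $c$.
\item If {\rm(C1)} holds, then $c^2=c$.
\item If $\bigvee_i c_i=1_p$, then $\bigvee_i c_i^3=1_p$.
\item The object $p\sqcap q:=[\ka_{pq}]$ satisfies $p\sqcap q\sqleq p$ and $p\sqcap q\sqleq q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from (A1) and the idempotency of $c\wedge c^\circ$. Consequently, $h:=c\vee c^\circ$ satisfies
\[ch=c^2\quad\text{and}\quad h=h^2=c^2\vee(c^2)^\circ.\]

(2) In this case $c\leq h=c^2\leq c$, so $c=h$.

(3) We have $c=c\wedge h\leq c^2\vee(c\wedge c^\circ)=c^2$.

(4) Every endomorphism satisfies $c^3=c^2h=chh=c^2$. A word of length three in two letters repeats a letter, so
\[c_ic_j\leq(c_i\vee c_j)^2=(c_i\vee c_j)^3\leq c_i^2\vee c_j^2.\]
Hence $1_p=\bigvee_{i,j}c_ic_j\leq\bigvee_i c_i^2=\bigvee_i c_i^3$.

(5) Let $m=p\sqcap q$. Then $m\sqleq p$ by (A2), and $1_m=\top_{pm}\ka_{pm}\top_{mp}=\top_{pm}\ka_{pq}\top_{mp}\leq\ka_{mq}$.
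\end{proof}

\section{Quantale-valued sets and their Cauchy completions}

A \emph{$\CQ$-category} is a set $X$ with types $|x|\in\operatorname{ob}\CQ$ and arrows $X(x,y)\colon|x|\to|y|$ such that $X(x,x)=1_{|x|}$ and $X(y,z)X(x,y)\leq X(x,z)$. It is \emph{symmetric} if $X(y,x)=X(x,y)^\circ$. A \emph{functor} is a type-preserving map with $X(x,y)\leq Y(fx,fy)$, and it is \emph{fully faithful} if equality always holds. For $x,y$ of the same type $p$, we write
\[x\leq y\iff X(x,y)=1_p,\qquad\eq{x}{y}:=X(x,y)\wedge X(y,x).\]
We call $X$ \emph{separated} if $\leq$ is antisymmetric. It is \emph{Cauchy complete} if every adjoint pair of distributors $\mu\dashv\nu$ between a one-element category $\{p\}$ and $X$ has the form $X(x,-)\dashv X(-,x)$. We refer to \cite{St} for the calculus of distributors.

A \emph{$\sQ$-set} is a symmetric $\DQ$-category \cite{HK}. As in \cite{HuS}, the morphisms of $\QSet$ are all left adjoint distributors.

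Let $\CC$ be the category of separated Cauchy complete $\CQ$-categories and functors. For $x,s\in X$ put
\[\ell(x,s):=X(s,x)X(x,s)\colon|x|\to|x|.\]
The \emph{closure} of $S\subseteq X$ consists of all $x$ with $\bigvee_{s\in S}\ell(x,s)=1_{|x|}$ (cf.\ \cite{HoS}), and $S$ is \emph{dense} if its closure is $X$.

\begin{prop} (See \cite[Section 7]{St}.)
$\CC$ is reflective in the category of $\CQ$-categories, and the reflection $S\to\widehat S$ (the Cauchy completion) is fully faithful. Left adjoint distributors from $S$ to $S'$ correspond bijectively, and compatibly with composition, to functors $\widehat S\to\widehat{S'}$.
\end{prop}

\begin{lem} (Cf.\ \cite{HoS}.)
If $X\in\CC$ and $f\colon S\to X$ is fully faithful, then the extension of $f$ is an isomorphism from $\widehat S$ onto the closure of $f(S)$.
\end{lem}

\begin{proof}
Write $f_\natural\dashv f^\natural$ for the distributors induced by a functor. The extension sends a left adjoint $\mu$ to the element $x$ with $x_\natural=f_\natural\mu$. It is fully faithful, hence injective, because $f^\natural f_\natural$ is the identity. Such an $x$ satisfies $1\leq x^\natural f_\natural f^\natural x_\natural$, which says that $x$ lies in the closure. Conversely, this inequality implies that $\mu=f^\natural x_\natural$ is left adjoint to $x^\natural f_\natural$ and that $f_\natural\mu=x_\natural$.
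\end{proof}

Therefore, the category of symmetric $\CQ$-categories and left adjoint distributors is equivalent to the full subcategory
\[\CA=\CA(\CQ)\subseteq\CC\]
of objects having a symmetric dense subset. In particular, $\QSet\simeq\CA(\DQ)$. The objects of $\CA$ need not themselves be symmetric, since Cauchy completion may destroy symmetry \cite{HeS1}.

The terminal object of $\CC$ and of $\CA$ is $T=\operatorname{ob}\CQ$, with $T(p,q)=\top_{pq}$. The product $X\times Y$ in $\CC$ consists of the pairs of elements of equal type, with homs given by meets. The completion of $\{p\}$ is its closure in $T$, namely
\[C_p=\{r\mid r\sqleq p\}.\]
We identify $X\times C_p$ with $X_p:=\{x\in X\mid |x|\sqleq p\}$.

An element $x$ of type $p$ in $X\in\CC$ amounts to a functor $C_p\to X$. As in \cite{HuS}, its value at $r\sqleq p$ is the \emph{restriction} $x|r$. This is the unique element $x'$ of type $r$ with $X(x,x')=\top_{pr}$ and $X(x',x)=\top_{rp}$. Functors in $\CC$ commute with restrictions, and $\ka_{rp}=1_r$ yields
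\begin{equation}\label{restriction}
X(x|r,y)=X(x,y)\top_{rp},\qquad X(y,x|r)=\top_{pr}X(y,x).
\end{equation}
For a hermitian idempotent $e\colon p\to p$ we abbreviate $x|[e]$ to $x|e$.

\begin{lem}\label{local}
Let $x,y\in X\in\CC$, and let $e$ be a hermitian idempotent on $p=|x|$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $e\leq\ell(x,y)$, then $[e]\sqleq|y|$ and $x|e=y|[e]$.
\item If $|y|=p$, then $x|e=y|e$ if, and only if, $e\leq\eq{x}{y}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{restriction}, $\ell(x|e,y)\geq\top e\top=1_{[e]}$. So $x|e$ lies in the closure of $\{y\}$, which consists of the restrictions of $y$.

(2) The ``if'' part follows from (1). Conversely, $X(x,y)\geq X(y|e,y)X(x,x|e)=e$, and likewise for $X(y,x)$.
\end{proof}

A \emph{graph} is a typed set with edges $x\to y$ labelled by arrows $u\colon|x|\to|y|$. We always add identity edges, and a reverse edge labelled $u^\circ$ for each edge labelled $u$. A graph \emph{generates} a symmetric $\CQ$-category, whose homs are the joins of the composite labels of paths. A type-preserving map $f$ from this category to $X$ is a functor exactly when $u\leq X(fx,fy)$ for all edges. We need the following cases.
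\begin{itemize}
\item For $u\colon p\to q$, the edge $0\xrightarrow{u}1$ generates a category $\mathbf 2_u$ with $\mathbf 2_u(0,1)=u$. Its completion is denoted by $I_u$.
\item The edges $0\xrightarrow{u}1\xrightarrow{v}2$ generate a category whose hom from $0$ to $2$ is $vu$. Its completion $Z_{u,v}$ is the pushout of $I_u\leftarrow C_q\to I_v$ in $\CA$.
\item A disjoint union of symmetric categories has homs $\bot$ between different summands. Completions of disjoint unions give coproducts in $\CA$.
\end{itemize}

\begin{prop}\label{product}
Assume {\rm(I)}. Let $S$ and $S'$ be dense in $X\in\CC$ and $Y\in\CC$, respectively. Then the pairs $(s|m,s'|m)$, with $s\in S$, $s'\in S'$ and $m=|s|\sqcap|s'|$, are dense in $X\times Y$. Hence $\CA$ is closed under finite products in $\CC$.
\end{prop}

\begin{proof}
Let $(x,y)\in X\times Y$. Given $s,s'$ of types $p,q$, put $f=\ell(x,s)$ and $g=\ell(y,s')$. By \eqref{restriction},
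\[\top_{pm}X(x,s)g\leq X(x,s|m)\wedge Y(y,s'|m),\qquad gX(s,x)\top_{mp}\leq X(s|m,x)\wedge Y(s'|m,y).\]
Since $g$ factors through $q$, we have $X(x,s)gX(s,x)\leq\ka_{pq}=\ka_{pm}$. Thus
\[\ell\big((x,y),(s|m,s'|m)\big)\geq gX(s,x)\ka_{pm}X(x,s)g\geq gfgfg\geq(fg)^3.\]
As $s$ and $s'$ vary, the arrows $fg$ have join $1_{|x|}$. So do their cubes, by Lemma \ref{algebra}(4). Finally, these pairs form a symmetric subset if $S$ and $S'$ are symmetric, again by \eqref{restriction}.
\end{proof}

Assume (I), and let $S,B$ be symmetric. We write $S\boxtimes B$ for the set of all pairs $(x,b)$, with the types and homs of the elements $(x|m,b|m)\in\widehat S\times\widehat B$, where $m=|x|\sqcap|b|$. By Proposition \ref{product}, its completion is $\widehat S\times\widehat B$.

\section{$\QSet$ is balanced only if it is a topos}

A category is \emph{balanced} if every morphism that is both monic and epic is invertible. The objects $I_{u_\flat}$ below generalize the two-element $\sQ$-set used in \cite{HuS} to compute unions of subobjects.

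\begin{lem}\label{bimorphism}
For every $u\colon p\to q$, the functor $j_u\colon I_{u_\flat}\to I_u$ fixing $0$ and $1$ is monic and epic in $\CA$. It is invertible only if $u$ is a partial isometry.
\end{lem}

\begin{proof}
The functor $j_u$ is epic because its image is dense. If it is invertible, then it is fully faithful, so $u=u_\flat$. It remains to show that $j_u$ is injective.

Write $k=u_\flat$ and $X=I_k$. Suppose that $j_ux=j_uy$, where $x$ and $y$ have type $r$. Put
\[a=X(y,1)X(0,x)\colon p\to q,\qquad b=X(x,0)X(1,y)\colon q\to p.\]
Applying $j_u$ gives $a\leq u$ and $b\leq u^\circ$. By density,
\[a=X(y,1)\big(\ell(x,0)\vee\ell(x,1)\big)\big(\ell(y,1)\vee\ell(y,0)\big)X(0,x).\]
Expand this product. The first term is $aba$. After deleting endomorphisms, a term containing $\ell(x,1)$ is at most $X(x,1)X(0,x)\leq k$, and a term containing $\ell(y,0)$ is at most $X(y,1)X(0,y)\leq k$. Thus $a\leq aba\vee k$. Interchanging $0$ with $1$ and $x$ with $y$ gives $b\leq bab\vee k^\circ$.

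It follows that $a\vee b^\circ\vee k$ is a partial isometry below $u$. Hence $a\leq k$ and $b\leq k^\circ$. The same holds with $x$ and $y$ interchanged, so $X(y,i)X(j,x)\leq X(j,i)$ for all $i,j\in\{0,1\}$. Therefore
\[1_r=\bigvee_{i,j}\ell(y,i)\ell(x,j)\leq\bigvee_{i,j}X(i,y)X(j,i)X(x,j)\leq X(x,y).\]
Likewise $y\leq x$, and so $x=y$.
\end{proof}

\begin{prop}\label{balanced}
If $\CA$ is balanced, then {\rm(P)} holds. If {\rm(P)} holds, then $\CA$ is equivalent to $\Omega\text{-}\mathbf{Set}$ for a frame $\Omega$, and hence is a topos.
\end{prop}

\begin{proof}
The first claim follows from Lemma \ref{bimorphism}. The second is in the spirit of \cite{Wa,HeS2}; we give a direct proof.

Assume (P). Each endomorphism satisfies $e=ee^\circ e\leq e^\circ$, so it is hermitian and idempotent. Let $\Omega$ be the quantale of distributors from $T$ to $T$. It is integral, and it is idempotent because
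\[\varphi(p,q)\leq\varphi(p,q)\top_{qp}\varphi(p,q)\leq(\varphi\varphi)(p,q).\]
So $\Omega$ is a frame. For $u\colon p\to q$ define $\langle u\rangle\in\Omega$ by $\langle u\rangle(r,s)=\top_{qs}u\top_{rp}$. This assignment preserves joins, and
\[\langle u\rangle(p,q)=u,\qquad\langle vu\rangle=\langle v\rangle\langle u\rangle,\qquad\langle1_q\rangle\varphi\langle1_p\rangle=\langle\varphi(p,q)\rangle.\]
Moreover, $\langle u\rangle=\langle uu^\circ u\rangle\leq\langle u^\circ\rangle$, whence $\langle u\rangle=\langle u^\circ\rangle$. Thus $p\mapsto\langle1_p\rangle$, $u\mapsto\langle u\rangle$ is a homomorphism of involutive quantaloids $\CQ\to\mathsf D\Omega$ which is bijective on hom-sets. It induces a fully faithful functor $\CA(\CQ)\to\CA(\mathsf D\Omega)$.

For essential surjectivity, it suffices to show that in each $Y\in\CA(\mathsf D\Omega)$ the elements with types of the form $\langle1_m\rangle$ are dense; recall that $Y$ is symmetric \cite{Wa}. Let $y\in Y$. For every $p$, the element $\varphi_p=|y|\wedge\langle1_p\rangle$ equals $\langle e\rangle$ for some $e\colon p\to p$. With $m=[e]$ we get $\varphi_p=\langle\top_{mp}\rangle\wedge\langle\top_{pm}\rangle=\langle1_m\rangle$. Finally, $\ell(y,y|\varphi_p)=\varphi_p$ and $\bigvee_p\varphi_p=|y|$.
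\end{proof}

\section{Consequences of cartesian closedness and of regularity}

We say that $\CA$ has \emph{stable quotients} if it has pullbacks and its regular epimorphisms are stable under pullback. This holds if $\CA$ is regular. It also holds if $\CA$ is locally cartesian closed, because pullback functors then preserve coequalizers. Recall that if a regular epimorphism factors through a subobject of its codomain, then that subobject is the whole codomain.

\begin{lem}\label{cc-I}
If $\CA$ is cartesian closed, then {\rm(I)} holds.
\end{lem}

\begin{proof}
In this proof, products are those of $\CA$; we do not need their explicit form. Let $e\colon p\to p$ be hermitian, and put $m=[e]$ and $u=\top_{pm}$. Then $Z=Z_{u,u^\circ}$ is the pushout of $1\colon C_m\to I_u$ along itself, and $Z(0,2)=e$.

The object $I_u$ embeds in $T$ and receives a morphism from $C_p$, so $C_p\times I_u\cong C_p$. Since $C_p\times-$ preserves pushouts, $C_p\times Z$ is the pushout of the projection $\pi\colon C_p\times C_m\to C_p$ along itself, with coprojections $(\mathrm{id},0)$ and $(\mathrm{id},2)$.

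Let $r$ be the type of an element of $C_p\times C_m$. Then $r\sqleq p$ and $r\sqleq m$. By \eqref{kappa}, $\ka_{pr}$ is a hermitian idempotent below $e$, hence below $e_\flat$ and $e_\flat^\circ$. By \eqref{restriction}, $0|r=1|r$ in $I_{e_\flat}$. So $0,1\colon C_p\to I_{e_\flat}$ agree after composition with $\pi$, and they induce a morphism $C_p\times Z\to I_{e_\flat}$.

Precompose it with the morphism $I_e\to C_p\times Z$ whose components send $0,1$ to $p,p$ and to $0,2$. The result is a functor $I_e\to I_{e_\flat}$ fixing $0$ and $1$. Hence $e=e_\flat$ is idempotent.
\end{proof}

\begin{lem}\label{reg-H}
If $\CA$ has stable quotients, then {\rm(I)} and {\rm(H)} hold.
\end{lem}

\begin{proof}
We first show that $vu$ is a partial isometry whenever $u\colon p\to q$ and $v\colon q\to r$ satisfy $uu^\circ=v^\circ v$.

Let $U=I_u+I_v$, with generators $0,1,1',2$, and let $F\colon U\to Z=Z_{u,v}$ be the coequalizer of $1,1'\colon C_q\to U$. Pull $F$ back along the embedding $I_{vu}\to Z$ onto the closure of $\{0,2\}$. We obtain a regular epimorphism $g\colon W\to I_{vu}$ and a morphism $g'\colon W\to U$.

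Let $x$ be in the image of $g'$, and put $z=Fx$. Then $\ell(z,0)\vee\ell(z,2)=1_{|x|}$. Since $F$ is a functor,
\begin{align*}
\ell(x,1)^2&\leq U(1,x)\,Z(z,1)\big(\ell(z,0)\vee\ell(z,2)\big)Z(1,z)\,U(x,1)\\
&\leq U(1,x)(uu^\circ\vee v^\circ v)U(x,1)=U(1,x)uu^\circ U(x,1)\leq\ell(x,0).
\end{align*}
Similarly $\ell(x,1')^2\leq\ell(x,2)$. Cubing the equality $1_{|x|}=\ell(x,0)\vee\ell(x,1)\vee\ell(x,1')\vee\ell(x,2)$ now gives $1_{|x|}=\ell(x,0)\vee\ell(x,2)$.

Thus $g'$ lands in the closure of $\{0,2\}$ in $U$, which is $I_\bot$. So $g$ factors through the canonical functor $I_\bot\to I_{vu}$, and hence through $j_{vu}$. By Lemma \ref{bimorphism}, $j_{vu}$ is monic, hence invertible, and $vu$ is a partial isometry.

For hermitian $e\colon p\to p$, take $u=\top_{p[e]}$ and $v=u^\circ$. Then $e=vu$ is idempotent, which proves (I). For an arbitrary endomorphism $c$, Lemma \ref{algebra}(1) now allows us to take $u=v=c$. Hence $c^2=c^2(c^2)^\circ c^2\leq(c^2)^\circ$. So $c^2$ is hermitian, and so is $c$ by Lemma \ref{algebra}(2).
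\end{proof}

Assume (I). Let $S$ be generated by a graph, and let $B$ be symmetric. Each edge $x\xrightarrow{u}y$ gives a map $\mathbf 2_u\boxtimes B\to S\boxtimes B$. Use all homs of the categories $\mathbf 2_u\boxtimes B$ as edges on the typed set $S\boxtimes B$, and let $G$ be the category they generate.

\begin{lem}\label{generation}
If $\CA$ is cartesian closed or has stable quotients, then $G=S\boxtimes B$.
\end{lem}

\begin{proof}
Condition (I) holds by Lemmas \ref{cc-I} and \ref{reg-H}. The identity map extends to a functor $K\colon\widehat G\to\widehat S\times\widehat B$, and we must show that $K$ is invertible. By Proposition \ref{product}, each $x\in S$ gives a functor $f_x\colon C_{|x|}\times\widehat B\to\widehat G$. Each edge $x\xrightarrow{u}y$ gives a functor $I_u\times\widehat B\to\widehat G$ that restricts to $f_x$ and $f_y$.

{\bf Case 1.} $\CA$ is cartesian closed. Let $E=\widehat G^{\widehat B}$. Transposing the functors above, we obtain elements $\widetilde f_x\in E$ with $u\leq E(\widetilde f_x,\widetilde f_y)$ for every edge. So $x\mapsto\widetilde f_x$ extends to a functor $\widehat S\to E$. Its transpose $\widehat S\times\widehat B\to\widehat G$ fixes all generators, and is therefore inverse to $K$.

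{\bf Case 2.} $\CA$ has stable quotients. Let $U$ be the coproduct of the $I_u$ over all edges. The functor $U\to\widehat S$ is the coequalizer identifying corresponding endpoints. Hence $U\times\widehat B\to\widehat S\times\widehat B$ is a regular epimorphism. It factors through $K$, because $-\boxtimes B$ preserves disjoint unions. So it suffices to prove that $K$ is injective.

Suppose that $Ky=Ky'$, where $y,y'$ have type $r$. All endomorphisms are hermitian idempotents by Lemma \ref{reg-H}. By Lemma \ref{local}(2), in proving $y=y'$ we may restrict along the members of any family of endomorphisms with join $1_r$.

First use the family $\ell(y,z)\wedge\ell(y',z')$, with $z,z'\in G$. By Lemma \ref{local}(1), we may assume that
\[y=f_x(r,b|r)\quad\text{and}\quad y'=f_{x'}(r,b'|r)\]
for some $x,x'\in S$ and $b,b'\in B$. Then $x|r=x'|r$ and $b|r=b'|r$. By \eqref{restriction}, $1_r$ is the join of the arrows $\top u_n\cdots u_1\top$ over all paths $x=x_0\xrightarrow{u_1}\cdots\xrightarrow{u_n}x_n=x'$.

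Restricting once more, we may assume that one of these arrows is $1_r$. Then $r\sqleq|x_j|$ and $\top u_j\top=1_r$ for all $j$. Thus $0|r=1|r$ in $I_{u_j}$, so $f_{x_{j-1}}(r,b|r)=f_{x_j}(r,b|r)$. Hence $y=y'$.
\end{proof}

Following the method of \cite{SY}, we now take two-element categories for $B$.

\begin{prop}\label{necessary}
If $\CA$ is cartesian closed or has stable quotients, then {\rm(C1)--(C3)} hold.
\end{prop}

\begin{proof}
First, let $u_i,w\colon p\to q$. Let $S$ be generated by the edges $0\xrightarrow{u_i}1$, and let $B=\mathbf 2_w$. The hom of $S\boxtimes B$ from $(0,0)$ to $(1,1)$ is $w\wedge\bigvee_iu_i$. Every path between these elements in the graph of $G$ has label at most $w$. It also contains an edge $(0,b)\to(1,b')$ with label at most $\top u_i\top$ for some $i$. Deleting the endomorphisms before and after $u_i$ shows that the label of the path is at most $u_i$. So Lemma \ref{generation} gives (C1). By Lemma \ref{algebra}(3), all endomorphisms are idempotent.

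Second, let $u\colon p\to q$, $v\colon q\to r$ and $w\colon p\to r$. Let $S$ be generated by $0\xrightarrow{u}1\xrightarrow{v}2$, and let $B=\mathbf 2_w$. Every path from $(0,0)$ to $(2,1)$ visits $(1,0)$ or $(1,1)$, whose types are $m=q\sqcap p$ and $n=q\sqcap r$. By Lemma \ref{generation} and \eqref{restriction},
\begin{equation}\label{interpolation}
vu\wedge w\leq(v\top_{mq}\wedge w\top_{mp})\top_{qm}u\ \vee\ v\top_{nq}(\top_{qn}u\wedge\top_{rn}w).
\end{equation}
Since $\ka_{qm}=\ka_{qp}$ and $\ka_{qn}=\ka_{qr}$, taking $w=vu$ gives (C3).

Finally, take $q=p$, $u=e$ and $v=\top_{pr}$. Then $m=p$, and \eqref{interpolation} reads
\[\top_{pr}e\wedge w\leq we\vee\top_{pr}g,\quad\text{where}\quad g=\top_{np}(\top_{pn}e\wedge\top_{rn}w).\]
Here $g\leq e$ and $\top_{pr}g\leq w$, so $\top_{pr}g=\top_{pr}gg\leq we$. This proves (C2).
\end{proof}

It remains to derive (C4). A \emph{conjugation} on $X\in\CC$ is a type-preserving involution $\tau$ with $X(\tau x,\tau y)=X(y,x)^\circ$. It reverses the order and commutes with restrictions, and its fixed points form a symmetric subset.

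\begin{lem}\label{conjugation}
Assume {\rm(C2)}, and let $S$ be a symmetric dense subset of $X\in\CC$. Then $X$ has a conjugation $\tau$ fixing $S$ pointwise, and
\[\ell(x,s)\wedge\ell(x,s)^\circ\leq\eq{x}{\tau x}\]
for all $x\in X$, $s\in S$. In particular, $\tau x=x$ if all endomorphisms of $|x|$ are hermitian.
\end{lem}

\begin{proof}
Let $X^\dagger$ be $X$ with the homs $X^\dagger(x,y)=X(y,x)^\circ$. It belongs to $\CC$, since an adjunction $\mu\dashv\nu$ on $X^\dagger$ gives an adjunction $\nu^\circ\dashv\mu^\circ$ on $X$. The inclusion $S\to X^\dagger$ extends to a functor $\tau\colon X\to X^\dagger$, and $\tau\tau=\mathrm{id}$ by density. So $\tau$ is a conjugation. With $d=\ell(x,s)$,
\[X(x,\tau x)\geq X(x,s)^\circ X(x,s)\geq d^\circ d,\qquad X(\tau x,x)\geq X(s,x)X(s,x)^\circ\geq dd^\circ.\qedhere\]
\end{proof}

\begin{lem}\label{glue}
Assume {\rm(C2)}. Let $x,y\in X\in\CC$ have type $n$, and let $c\colon n\to n$ satisfy $c\vee c^\circ=1_n$ and $c\wedge c^\circ\leq\eq{x}{y}$. Then there is a unique $z$ of type $n$ with $c\leq\eq{z}{x}$ and $c^\circ\leq\eq{z}{y}$.
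\end{lem}

\begin{proof}
The two hypotheses on $c$ give the unit and the counit of an adjunction
\[X(x,-)c\vee X(y,-)c^\circ\ \dashv\ cX(-,x)\vee c^\circ X(-,y).\]
Its representing element $z$ is as required. If $z'$ is another solution, then $\eq{z}{z'}\geq c\vee c^\circ=1_n$.
\end{proof}

Assume (C2), let $c\colon p\to p$, and put $n_c=[c\vee c^\circ]$. The map $d\mapsto\top d\top$ identifies $\CQ(n_c,n_c)$, as an involutive frame, with the set of endomorphisms of $p$ below $c\vee c^\circ$. In this way we regard $c$ as an endomorphism of $n_c$ with $c\vee c^\circ=1_{n_c}$.

\begin{prop}\label{C4}
If $\CA$ is cartesian closed, then {\rm(C4)} holds.
\end{prop}

\begin{proof}
We construct a maximal element in an exponential. Wherever it is fixed by a conjugation, it must also be minimal, and this will give (C4). Note that (C2) holds by Proposition \ref{necessary}.

{\bf Step 1.} Fix $p$. For each $c\colon p\to p$, form $I_c$ with $c$ regarded as an endomorphism of $n_c$. Lemma \ref{glue} gives $t_c\in I_c$ with $c\leq\eq{t_c}{1}$ and $c^\circ\leq\eq{t_c}{0}$. Since $I_c(0,1)=c$ and $I_c(1,0)=c^\circ$, we have $0\leq t_c$ and $1\leq t_c$.

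Every restriction $t_c|s$ is maximal in $Y=\coprod_cI_c$. Indeed, let $t_c|s\leq y$. For a generator $z$ of another summand, $Y(y,z)\leq Y(t_c|s,z)=\bot$. So $y$ lies in the closure of the generators $0,1$ of $I_c$. As $Y(i,t_c|s)=\top$ for $i=0,1$,
\[1_s=\ell(y,0)\vee\ell(y,1)\leq\bigvee_{i=0,1}Y(i,t_c|s)Y(y,i)\leq Y(y,t_c|s).\]

{\bf Step 2.} Let $A=\coprod_cC_{n_c}$, and let $E=Y^A$ in $\CA$. Since $X\times-$ preserves coproducts, morphisms $X\to E$ correspond naturally to families of functors $X_{n_c}\to Y$. Let $\pi_c\colon E_{n_c}\to Y$ be the family corresponding to the identity. An element $x\in E$ of a given type is determined by the values $\pi_c(x|s)$, where $s\sqleq|x|$ and $s\sqleq n_c$. These values depend monotonically on $x$.

Let $g\in E$ be the element of type $p$ with $\pi_c(g|s)=t_c|s$ for all $c$ and all $s\sqleq n_c$. By Step 1, every restriction of $g$ is maximal in $E$.

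{\bf Step 3.} Choose a symmetric dense subset $S\subseteq E$, and let $\tau$ be as in Lemma \ref{conjugation}. The arrows $d=\ell(g,x)$, with $x\in S$, have join $1_p$. So it suffices to show that every $c\leq d\wedge d^\circ$ is hermitian.

We have $c\vee c^\circ\leq d\wedge d^\circ\leq\eq{g}{\tau g}$. By Lemma \ref{local}(2), $\tau$ fixes $g|n_c$. Since $\tau$ reverses the order, this maximal element is also minimal.

Define $\iota\colon I_c\to E$ as follows: its $c$-component is the coprojection $I_c\to Y$, and for $c'\neq c$ its $c'$-component sends every element of type $s$ to $t_{c'}|s$. Then $\iota t_c=g|n_c$, so minimality forces $\iota0=\iota1$. Applying $\pi_c$ gives $0=1$ in $I_c$. Hence $c=c\vee c^\circ$ is hermitian.
\end{proof}

\section{Construction of exponentials}

The next construction adapts the exponentials of \cite{CHS} to Cauchy complete categories.

\begin{prop}\label{exponential}
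If {\rm(C1)--(C3)} hold, then $\CC$ is cartesian closed. If {\rm(C4)} holds as well, then $\CA$ is cartesian closed.
\end{prop}

\begin{proof}
Let $A,Y\in\CC$. The elements of $E$ of type $p$ are the functors $f\colon A_p\to Y$. For $f,g$ of types $p,q$, let $E(f,g)$ be the largest $u\colon p\to q$ such that
\begin{equation}\label{hom}
\top_{q|b|}\,u\,\top_{|a|p}\wedge A(a,b)\leq Y(fa,gb)\quad\text{for all }a\in A_p,\ b\in A_q.
\end{equation}
It exists by (C1).

{\bf Step 1.} $E$ is a separated $\CQ$-category. Reflexivity is clear, and separatedness follows by taking $a=b$. For transitivity, let $f,g,h$ have types $p,q,r$, and let $a\in A_p$, $c\in A_r$. Put
\[u=E(f,g)\top_{|a|p},\qquad v=\top_{r|c|}E(g,h),\qquad w=A(a,c).\]
We need $vu\wedge w\leq Y(fa,hc)$. By (C1) and (C3), it suffices to bound $v\ka_{q|a|}u\wedge w$ and $v\ka_{q|c|}u\wedge w$.

Let $z$ be the first of these arrows. Put $m=q\sqcap|a|$, $x=\top_{qm}u$, $y=v\top_{mq}$ and $i=\top_{m|a|}$. Then $z=yx\wedge w$ and $i^\circ i=1_m$. Thus $z\leq yi^\circ ix\leq\top\,ix$, and (C2) gives
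\[z=zix\leq(y\wedge wi)x.\]
For $b=a|m\in A_q$ we have $A(a,b)=\top$ and $A(b,c)=wi$. So \eqref{hom} yields $x\leq Y(fa,gb)$ and $y\wedge wi\leq Y(gb,hc)$. Hence $z\leq Y(fa,hc)$.

The second arrow is treated in the same way with the order of composition reversed. One uses $b=c|(q\sqcap|c|)$ and the identity $ez=z\wedge e\top$, obtained by applying the involution to (C2).

{\bf Step 2.} $E$ is an exponential in $\CC$. By \eqref{hom}, evaluation $E\times A\to Y$ is a functor. Given $X\in\CC$ and a functor $F\colon X\times A\to Y$, define
\[(\widetilde Fx)(a)=F(x|s,a)\quad\text{for }a\in A\text{ of type }s\sqleq|x|.\]
By \eqref{restriction} and \eqref{hom}, $\widetilde F$ is a functor $X\to E$.

If $f\in E$ has type $p$ and $s\sqleq p$, then both homs between $f$ and its restriction to $A_s$ are top arrows. So this restriction is the element $f|s$ of $\widehat E$. By Proposition \ref{product}, $E\times A$ is therefore dense in $\widehat E\times A$, and evaluation extends to a functor $F\colon\widehat E\times A\to Y$. Then $\widetilde F\colon\widehat E\to E$ is the identity on $E$. By density it is the identity on $\widehat E$, so $E\in\CC$.

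Since functors in $\CC$ commute with restrictions, $F\mapsto\widetilde F$ is inverse to composition with evaluation. Thus $E=Y^A$.

{\bf Step 3.} If (C4) holds and $A,Y\in\CA$, then $E\in\CA$. Choose conjugations on $A$ and $Y$ by Lemma \ref{conjugation}. By \eqref{hom}, $\tau f:=\tau_Yf\tau_A$ defines a conjugation on $E$. We show that its fixed points are dense.

Let $f\in E$ have type $p$, let $c\colon p\to p$ be as in (C4), and put $e=c\wedge c^\circ$. For $s\sqleq[e]$, the map $d\mapsto\top_{sp}d\top_{ps}$ on $\CQ(s,s)$ is injective and preserves the involution. Its values lie below $e$ by \eqref{kappa}. So all endomorphisms of $s$ are hermitian, and $\tau_A,\tau_Y$ fix all elements of type $s$. Hence $f|e=(\tau f)|e$; that is, $e\leq\eq{f}{\tau f}$.

Put $x=f|n_c$. By Lemma \ref{glue}, there is a unique $z$ with $c\leq\eq{z}{x}$ and $c^\circ\leq\eq{z}{\tau x}$. The element $\tau z$ has the same properties, so $\tau z=z$. Moreover $\ell(f,z)\geq c$, and these arrows $c$ have join $1_p$ by (C4). Together with Proposition \ref{product}, this completes the proof.
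\end{proof}

\begin{prop}\label{lcc}
If {\rm(C1)--(C3)} and {\rm(H)} hold, then $\CA$ is cocomplete, locally cartesian closed and regular.
\end{prop}

\begin{proof}
By Lemma \ref{conjugation}, $\CA$ consists of the symmetric objects of $\CC$. Hence it is closed under limits. It is also cocomplete: a colimit of symmetric $\CQ$-categories is generated by a graph, and we may complete it. So it suffices to prove local cartesian closedness.

We first rewrite (C3). Let $u\colon p\to q$ and $t=\top_{pq}$. Every endomorphism satisfies $e=e^\circ e$. Applying this to $t^\circ u$ and $tu^\circ$ gives $t^\circ u\leq u^\circ u$ and $tu^\circ\leq uu^\circ$. Thus $\ka_{qp}u=tt^\circ u\leq uu^\circ u$, and dually $v\ka_{qr}\leq vv^\circ v$ for $v\colon q\to r$. Therefore
\begin{equation}\label{C3'}
vu=v(uu^\circ\vee v^\circ v)u.
\end{equation}

We now use the standard description of slices by a change of base. For $B\in\CA$, let $\CQ/B$ be the involutive quantaloid whose objects are the elements of $B$ and whose arrows $b\to b'$ are the $\CQ$-arrows below $B(b,b')$. It is admissible, with $b|e$ serving as $[e]$. It inherits (C1), (C2) and (H), and it satisfies (C3) by \eqref{C3'}. So $\CA(\CQ/B)$ is cartesian closed by Proposition \ref{exponential}.

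It remains to check that $\CA(\CQ/B)\cong\CA/B$. A symmetric $\CQ/B$-category is a symmetric $\CQ$-category $X$ together with a functor $F\colon X\to B$. The two notions of separatedness agree because $B$ is separated. An adjunction of type $b$ over $\CQ/B$ is an adjunction $\mu\dashv\nu$ over $\CQ$ with $\mu\leq B(b,F-)$ and $\nu\leq B(F-,b)$. If $x$ represents it over $\CQ$, these inequalities force $Fx=b$. Conversely, every adjunction over $\CQ$ satisfies them when $b$ is its image under the extension $\widehat X\to B$ of $F$. Hence the two notions of Cauchy completeness agree as well.
\end{proof}

\section{When $\QSet$ is cartesian closed, regular or balanced}

\begin{thm}\label{main}
Let $\sQ$ be a unital involutive quantale.
\begin{enumerate}[label={\rm(\arabic*)}]
\item $\QSet$ is cartesian closed if, and only if, $\DQ$ satisfies {\rm(C1)--(C4)}.
\item The following are equivalent: $\QSet$ is regular; it is locally cartesian closed; $\DQ$ satisfies {\rm(C1)--(C3)} and {\rm(H)}.
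\item The following are equivalent: $\QSet$ is balanced; it has a subobject classifier; it is Barr-exact; it is a topos; $\DQ$ satisfies {\rm(P)}.
\end{enumerate}
\end{thm}

\begin{proof}
(1) combines Propositions \ref{necessary}, \ref{C4} and \ref{exponential}.

(2) combines Lemma \ref{reg-H} with Propositions \ref{necessary} and \ref{lcc}.

(3) A topos is Barr-exact and has a subobject classifier. A subobject classifier makes every monomorphism an equalizer, so it implies balancedness. In view of Proposition \ref{balanced}, it remains to show that $\CA$ is a topos if it is Barr-exact.

We use Giraud's theorem \cite[C2.2.8]{Jo}: a locally small Barr-exact category with a separating set, and with small coproducts that are disjoint and stable under pullback, is a topos. The objects $C_p$ form a separating set. Coproducts are stable because $\CA$ is locally cartesian closed by (2). Coprojections are fully faithful, hence monic. If $z$ lies in two different summands $X$ and $Y$, then
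\[1_{|z|}=\bigvee_{x,y}\ell(z,x)\ell(z,y)=\bot,\]
where $x$ and $y$ range over the generators of $X$ and $Y$. So $z$ lies in the closure of $\varnothing$, which is the initial object. Thus coproducts are disjoint.
\end{proof}

\begin{cor}\label{integral}
Let $\sQ$ be an integral involutive quantale, not necessarily commutative.
\begin{enumerate}[label={\rm(\arabic*)}]
\item $\QSet$ is cartesian closed if, and only if, $\sQ$ is a frame and
\begin{equation}\label{frame-C4}
1=\bigvee\{c\in\sQ\mid b=b^\circ\text{ for all }b\leq c\wedge c^\circ\}.
\end{equation}
\item Each property in Theorem {\rm\ref{main}(2)} and {\rm(3)} holds if, and only if, $\sQ$ is a frame with the identity involution.
\end{enumerate}
\end{cor}

\begin{proof}
We have $\DQ(1,1)=\sQ$. So (C2) makes $\sQ$ a frame, (C4) gives \eqref{frame-C4}, and (H) makes the involution trivial. Conversely, if $\sQ$ is a frame, then $\DQ(p,q)=\{u\mid u\leq p\wedge q\}$ and composition is meet. Hence (C1)--(C3) hold, and meeting \eqref{frame-C4} with $p$ gives (C4). If the involution is trivial, then (P) holds.
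\end{proof}

\begin{cor}\label{commutative}
Let $\sQ$ be a commutative unital quantale with the identity involution. Then the following properties of $\QSet$ are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item it is cartesian closed;
\item it has a subobject classifier;
\item it is regular;
\item it is balanced;
\item it is a topos.
\end{enumerate}
If $\sQ$ is integral, in particular if it is divisible, then they hold if, and only if, $\sQ$ is a frame.
\end{cor}

\begin{proof}
By Theorem \ref{main}, each property implies (C2), and it suffices to deduce (P) from (C2). Let $u=a\with p=q\with b\in\DQ(p,q)$. By commutativity, the element $u$ is also an endomorphism of $p$ and of $q$. Both are idempotent, so $a\with u=u=b\with u$. The composite $uu^\circ u$ is the element $a\with b\with u=u$, which proves (P). The last assertion follows from Corollary \ref{integral}.
\end{proof}

For general involutive quantales, the three parts of Theorem \ref{main} describe three different classes.

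\begin{exmp}\label{ex-space}
Let $\sigma$ be a continuous involution of a Hausdorff space, and let $\sQ$ be the frame of open sets with $V^\circ=\sigma(V)$. All open subsets of $V$ are hermitian exactly when $\sigma$ fixes $V$ pointwise. A point not fixed by $\sigma$ has an open neighbourhood $V$ with $V\cap\sigma(V)=\varnothing$. So by Corollary \ref{integral}, $\QSet$ is cartesian closed if, and only if, the fixed set of $\sigma$ is open.

For the antipodal map of a sphere, $\QSet$ is therefore cartesian closed but not regular. For the reflection of the real line, $\sQ$ is a frame and (C1)--(C3) hold, yet $\QSet$ is not cartesian closed.
\end{exmp}

\begin{exmp}\label{ex-finite}
We construct a finite $\sQ$ for which $\QSet$ is locally cartesian closed but not a topos.

Let $M=\{1,a,b,z\}$ be the monoid in which any product of two non-identity elements is $z$. Let $M^\circ$ be a copy of $M$ with $M\cap M^\circ=\{1\}$. Let
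\[L=\{o,d,d^\circ,w,w^\circ,x,y\}\]
be the poset in which $o$ is least, $d$ and $d^\circ$ lie below both $x$ and $y$, and there are no other strict inequalities. Its involution fixes $o,x,y$. Let $M$ act on $L$ by
\[ax=d,\qquad by=d^\circ,\qquad ay=bx=w,\]
and by $ml=o$ in all other cases with $m\neq1$. Put $lm^\circ=(ml^\circ)^\circ$. Both actions are monotone. They commute, since acting twice by non-identity elements always gives $o$. Declaring all remaining products to be an absorbing element $\infty$ makes
\[N=M\cup M^\circ\cup L\cup\{\infty\}\]
an ordered involutive monoid, with no strict inequalities outside $L$.

Call $M$, $M^\circ$ and $L$ the \emph{blocks}. If two elements of $N$ lie in no common block, this remains true after multiplying both by the same element on either side. So the operator that fixes the lower sets contained in a block, and sends all other lower sets to $N$, is a nucleus on the quantale of lower sets of $N$. Let $\sQ$ be the unital involutive quantale of its fixed points.

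The objects of $\DQ$ are $\varnothing$, $\{1\}$, $N$, and the non-empty hermitian lower sets of $L$. The first three are incident only with bottom and identity arrows. Let $u\colon R\to R'$ be a non-empty arrow between objects of the last kind. Then $u=S\with R$ and $u^\circ=S'\with R'$ for some non-empty $S,S'\subseteq M$.

If $1\in S$, then $u=R$. If $1\notin S$, then $u\subseteq\{o,d,d^\circ,w\}$. If in the latter case also $w\notin u$, there are three possibilities:
\begin{itemize}
\item $u=\{o\}$;
\item $u=D:=\{o,d\}$ and $R\cap\{x,y\}=\{x\}$;
\item $u=D^\circ$ and $R\cap\{x,y\}=\{y\}$.
\end{itemize}
The same applies to $u^\circ$. It follows that the non-empty arrows between these objects are the identities, the arrows $\{o\}$, the arrows $D\colon R\to R'$ with $R\cap\{x,y\}=\{x\}$ and $R'\cap\{x,y\}=\{y\}$, and their involutes $D^\circ$.

Thus every hom-lattice is a finite chain, every endomorphism is hermitian, and any composite of two non-empty non-identity arrows is $\{o\}$. This gives (C1)--(C3) and (H). However, $DD^\circ D=\{o\}\neq D$, so (P) fails.
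\end{exmp}

\begin{rem}
Our $\sQ$-sets satisfy the strictness axiom $X(x,y)\leq|x|\wedge|y|$ of \cite{HK}. Some authors omit it by allowing all diagonals as arrows of $\DQ$ (see \cite{GH}). The two conventions agree for integral quantales. For non-integral quantales the larger quantaloid violates (A1), and we make no claim about it.
\end{rem}

\end{document}
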